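# The phases of regularised quantum dimensions of singlet algebras in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the regularised quantum dimensions of the singlet characters attached to any simply laced root system and any coprime pair $(p_+,p_-)$, for all values of the regularisation parameter $\epsilon$ outside an explicit closed set of measure zero. The $\epsilon$-space decomposes into open phases, one for each flat of an affine hyperplane arrangement. On each phase the quantum dimension is evaluation at an orthogonal projection onto the flat, and is therefore a homomorphism of the Verlinde ring. Certain zero-dimensional flats give the fusion rings of principal $W$-algebra minimal models and of WZW models. From rank two on there are also partly continuous phases, and discrete phases of neither kind. This extends the main theorem of Creutzig, Milas and Wood from $\mathfrak{sl}_2$ to all ADE types, and settles, for generic $\epsilon$, a problem left open by Creutzig and Milas.

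## 1. Introduction

For a rational vertex operator algebra, ratios of characters converge as $\tau\to0$ to a one-dimensional representation of the fusion ring. For the singlet algebras such limits depend on a regularisation parameter, and they change abruptly as the parameter crosses certain walls. We first recall what is known about this dependence.

### 1.1. Quantum dimensions in rank one

Creutzig and Milas [CM1] deformed the characters of the $(1,p)$-singlet algebra by a parameter $\epsilon\in\mathbb C$. Creutzig, Milas and Wood [CMW] treated the $(p_+,p_-)$-singlet algebra and found a wall in the $\epsilon$-plane. Their main theorem [CMW, Section 7] says that on one side of the wall the quantum dimensions realise the Verlinde ring of [RW] faithfully. On the other side they are constant on strips and produce the fusion rings of a Virasoro minimal model and of $A_1^{(1)}$ at levels $p_\pm-2$.

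For the $(1,p)$ algebra, Bringmann, Folsom and Milas [BFM] obtained full asymptotic expansions throughout the plane. The limits were matched with open Hopf links in [CMR].

### 1.2. Higher rank

Each simply laced Lie algebra has singlet algebras $W^0(p)_Q$, whose characters are higher rank false theta functions [BM]. The closest earlier work is [CM2]. There the regularised quantum dimensions are computed when $\operatorname{Re}\epsilon$ lies in one open Weyl chamber, and in certain cells deep in the opposite chamber, where WZW $S$-matrices appear. The rest of the $\epsilon$-space is left open, even for $A_2$. We know of no later solution.

### 1.3. The $\epsilon$-space and its phases

Put $N=p_+p_-$ and $z=i\sqrt N\epsilon$. Elements of the Verlinde ring are exponential polynomials $g$ on the Cartan subalgebra. Consider the hyperplanes $(\alpha,\xi)=m$, with $\alpha$ a positive root and $m\in\mathbb Z\setminus N\mathbb Z$. For an intersection $L$ of such hyperplanes, let $z_L$ be the projection of $z$ onto $L$.

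Among those $L$ for which $\operatorname{Im}(z_L-z)$ is a non-negative combination of the roots of the hyperplanes containing $L$, choose the one maximising
$$|\operatorname{Im}(z-z_L)|^2-|\operatorname{Re}(z-z_L)|^2 .$$
We prove that for generic $\epsilon$ the quantum dimension of $g$ exists and equals $g(z_L)$, and that every $L$ occurs.

Our theorems concern the explicit series of Section 2. These include the series of [CMW] and [CM2]. When the rank and both $p_\pm$ are at least two, we do not claim to have constructed a vertex algebra having them as characters. We also do not decide the existence of the limit at every point of the exceptional set. Some exceptional set is unavoidable (Remark 8).

### 1.4. Summary of results

Section 2 defines the characters and writes them as Gaussian integrals. Section 3 treats the geometry of the arrangement. Section 4 gives the leading asymptotics (Theorem 4), and Section 5 deduces the main result (Theorem 6). Fusion rings are identified in Section 6 (Theorem 9).

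The method has three sources. Gluing contours from cones by a partition of unity goes back to Atiyah, Bott and Gårding [ABG]; see also [BP]. Flats and normal cones were used by Baryshnikov, Melczer and Pemantle [BMP] for Taylor coefficients of functions with poles on a finite arrangement. The partial fractions and piecewise polynomials belong to the theory of Jeffrey–Kirwan residues [BV]. Our arrangement is infinite and our critical points are complex, so we prove the statements we need.

## 2. Regularised characters

Let $\mathfrak g$ be simple and simply laced, with rank $n$, positive roots $\Phi^+$, Weyl group $W$, Weyl vector $\rho$ and Coxeter number $h^\vee$. Let $Q\subset P$ be the root and weight lattices, $P_+$ the dominant weights, and $E$ their real span, with $(\alpha,\alpha)=2$ for roots. We extend the form bilinearly to $E_{\mathbb C}$ and write $\xi^2=(\xi,\xi)$ and $e(s)=e^{2\pi is}$. The open dominant chamber is $C$. For $\lambda\in P$ put
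$$J_\lambda(\xi)=\sum_{w\in W}\det(w)\,e((w\lambda,\xi)),\qquad \delta=J_\rho=\prod_{\alpha\in\Phi^+}2i\sin\pi(\alpha,\xi),\qquad \chi_\lambda=J_{\lambda+\rho}/\delta .$$

Fix coprime $p_\pm\ge1$ with $N=p_+p_-\geq2$, and set
$$\Pi(\xi)=\frac{\delta(\xi)^2}{\delta(\xi/p_+)\,\delta(\xi/p_-)}=\chi_{(p_+-1)\rho}(\xi/p_+)\,\chi_{(p_--1)\rho}(\xi/p_-).$$
The *atypical* and *standard* classes are the functions
$$I_{\lambda,\mu;\gamma}(\xi)=e((\gamma,\xi))\,\chi_\lambda(\xi/p_+)\,\chi_\mu(\xi/p_-),\qquad F_\nu(\xi)=e((\nu,\xi))\,\Pi(\xi),$$
where $\lambda,\mu\in P_+$, $\gamma\in P$ and $\nu\in E_{\mathbb C}$. The integer span of the atypical classes is a ring $\mathcal A$. Adding the standard classes gives a ring $\mathcal V$, the *Verlinde ring*. Its unit is the vacuum $I_{0,0;0}=1$.

For $\operatorname{Im}\xi\in C$ we have $\delta^{-2}=\sum_\beta K_2(\beta)e((\beta+2\rho,\xi))$, where $\sum K_2(\beta)e^\beta=\prod_{\alpha\in\Phi^+}(1-e^\alpha)^{-2}$. Hence each $g\in\mathcal V$ has an absolutely convergent expansion $g/\Pi=\sum_\nu c(\nu)e((\nu,\xi))$ there. For $\epsilon\in E_{\mathbb C}$ define
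$$\operatorname{ch}^\epsilon[g](\tau)=\frac1{\eta(\tau)^n}\sum_\nu c(\nu)\,e^{-2\pi\sqrt N(\nu,\epsilon)}q^{N\nu^2/2},\qquad \operatorname{qdim}^\epsilon[g]=\lim_{\tau\to i0^+}\frac{\operatorname{ch}^\epsilon[g](\tau)}{\operatorname{ch}^\epsilon[1](\tau)} .$$
Thus $F_\nu$ gives a Fock character. The class $I_{\lambda,\mu;\gamma}$ gives the terms with
$$\nu=\beta+2\rho+\gamma+\frac{w_+(\lambda+\rho)}{p_+}+\frac{w_-(\mu+\rho)}{p_-},$$
weighted by $\det(w_+w_-)K_2(\beta)$.

If one of $p_\pm$ equals $1$, one factor $\delta$ cancels. We then recover the alternating sums of Kostant partial theta functions of [CM2], up to relabelling and a linear change of $\epsilon$.

For $\mathfrak{sl}_2$, with fundamental weight $\omega$, the parameter of [CMW] is $(\alpha,\epsilon)/\sqrt2$. The class $I_{(r-1)\omega,(s-1)\omega;-j\omega}$ gives the character of their module $\mathcal I_{r,s;j}$, apart from unregularised minimal model characters. Multiplied by $\eta$, the latter decay exponentially as $\tau\to i0^+$, so they are absorbed by all error terms below.

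From now on
$$z=x+iy=i\sqrt N\epsilon,\qquad \Theta_g(t)=\eta(it/N)^n\operatorname{ch}^\epsilon[g](it/N)=\sum_\nu c(\nu)e((\nu,z))e^{-\pi t\nu^2}.$$

**Lemma 1** (cf. [CM2, Section 3]). *For all $z\in E_{\mathbb C}$, $t>0$ and $v\in C$,*
$$\Theta_g(t)=t^{-n/2}\int_{E+iv}\frac{g(\xi)}{\Pi(\xi)}\,e^{-\pi(\xi-z)^2/t}\,d\xi. \tag{1}$$

*Proof.* For a single exponential in place of $g/\Pi$, this is the Gaussian integral. On $E+iv$ we have $\sum|c(\nu)e((\nu,\xi))|=O(e^{c|\xi|})$ for some $c$, so we may integrate term by term. ∎

Formula (1) identifies $g/\Pi$ as the $S$-kernel. So $g$ is a ratio of $S$-kernels, and multiplication in $\mathcal V$ is the Verlinde product.

## 3. The polar arrangement

For $m\in\mathbb Z$ let $o(m)\in\{0,1,2\}$ count the signs $\pm$ for which $p_\pm\nmid m$. The entire function $\Pi$ vanishes to order $o(m)$ along $H_{\alpha,m}=\{(\alpha,\xi)=m\}$ and has no other zeros. We call $H_{\alpha,m}$ *polar* if $\alpha\in\Phi^+$ and $N\nmid m$. A *flat* is a non-empty intersection of polar hyperplanes; $E_{\mathbb C}$ is also a flat.

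For a flat $L$, let $A_L\subset\Phi^+$ be the set of roots of the polar hyperplanes containing $L$, and let $o_\alpha$ be the corresponding orders. Put
$$V_L=\operatorname{span}_{\mathbb R}A_L,\qquad d_L=\dim V_L,\qquad D_L=\sum_{\alpha\in A_L}o_\alpha .$$
Write $\operatorname{cone}(A)$ for the closed convex cone generated by $A$. A point of $\operatorname{cone}(A_L)$ is *regular* if it lies in no cone generated by a subset of $A_L$ that fails to span $V_L$. The connected components of the set of regular points are the *chambers* of $L$. They are finite in number and open in $V_L$.

### 3.1. Dominant flats

Let $z_L=x_L+iy_L$ be the orthogonal projection of $z$ onto $L$, and put
$$\zeta_L=i(z-z_L)\in (V_L)_{\mathbb C},\qquad a_L=\operatorname{Re}\zeta_L=y_L-y,\qquad h_L=\operatorname{Re}\zeta_L^2=|a_L|^2-|x-x_L|^2 .$$
Thus $a_L$ is the projection of $-y$ onto $V_L$.

We call $L$ *visible* if $a_L\in\operatorname{cone}(A_L)$. The flat $E_{\mathbb C}$ is visible and has $h_L=0$. Since $h_L\le|y|^2-|x-x_L|^2$, only finitely many flats attain $h_L\ge0$ while $z$ stays in a bounded set. Let $M\geq0$ be the maximum of $h_L$ over the visible flats. A visible flat with $h_L=M$ is *dominant*. It is *simple* if no other dominant flat has the same point $z_L$.

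For $u\in E$ let $A(u)$ be the set of roots of the polar hyperplanes through $u$, and let
$$C(u)=\{v\in E:(\alpha,v)>0\text{ for all }\alpha\in A(u)\}\supset C .$$
The *height* of $\xi=u+iv$ is
$$h(\xi)=-\operatorname{Re}(\xi-z)^2=|v-y|^2-|u-x|^2 .$$

**Lemma 2.**

1. *If $u\neq x_L$ for every dominant $L$, then $h(u+iv)<M$ for some $v\in C(u)$.*
2. *Dominant flats with the same $x_L$ have the same $z_L$.*
3. *If $L$ is dominant and simple, then $a_L$ is regular, and $(\alpha,y_L)>0$ for all $\alpha\in A(x_L)\setminus A_L$.*

*Proof.* Let $v$ be the point of $\overline{C(u)}$ nearest to $y$. By the optimality conditions for a polyhedral cone, $v-y\in\operatorname{cone}(A')$ for some $A'\subset A(u)$ orthogonal to $v$. The flat $L'=u+(A'^\perp)_{\mathbb C}$ then has $a_{L'}=v-y$, so it is visible. Hence
$$h(u+iv)\le h_{L'}\le M,$$
and $h(u+iv)=M$ forces $L'$ to be dominant with $u=x_{L'}$. Adding a small positive multiple of $\rho$ to $v$ proves (1).

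Now let $L$ be dominant and take $u=x_L$. As $A_L\subset A(u)$, we have $(a_L,v)\ge0$, while $(a_L,y_L)=0$. Therefore
$$M\ge h(u+iv)=h_L+|v-y_L|^2+2(a_L,v)\geq M+|v-y_L|^2 .$$
So $y_L=v$. This proves (2), and shows that $(\alpha,y_L)\ge0$ for $\alpha\in A(x_L)$.

If equality holds for some $\alpha\in A(x_L)\setminus A_L$, then a polar hyperplane $H\not\supset L$ passes through $z_L$. In that case $L\cap H$ is a second dominant flat with the same projection.

Finally, suppose $a_L\in\operatorname{cone}(A')$, where $A'\subset A_L$ does not span $V_L$. The flat $L'=L+(A'^\perp)_{\mathbb C}\supsetneq L$ has $a_{L'}=a_L$ and $|x-x_{L'}|\le|x-x_L|$. So it is dominant, with $z_{L'}=z_L$. Both possibilities are excluded if $L$ is simple. ∎

### 3.2. Volume polynomials

Map the orthant $\mathbb R_{\ge0}^{D_L}$ linearly onto $\operatorname{cone}(A_L)$ by sending $o_\alpha$ of the basis vectors to $\alpha$, for each $\alpha\in A_L$. Let $T_L$ be the density of the image of Lebesgue measure, with $T_L=1$ if $A_L$ is empty. Then
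$$\int_{V_L}T_L(a)e^{-(a,v)}da=\prod_{\alpha\in A_L}(\alpha,v)^{-o_\alpha}\qquad(\operatorname{Re}v\in C). \tag{2}$$
For a basis $B$ of $V_L$ we write $\zeta=\sum_{\beta\in B}\zeta_\beta\beta$, and $|\det B|$ for the volume spanned by $B$.

**Lemma 3** (cf. [BV]). *There are finitely many bases $B_j\subset A_L$ of $V_L$, constants $\lambda_j$, and integers $m_{j\beta}\ge1$ with $\sum_\beta m_{j\beta}=D_L$, such that*
$$\prod_{\alpha\in A_L}(\alpha,v)^{-o_\alpha}=\sum_j\lambda_j\prod_{\beta\in B_j}(\beta,v)^{-m_{j\beta}} . \tag{3}$$
*On each chamber $\mathfrak c$, the density $T_L$ is given by the non-zero polynomial*
$$T_{L,\mathfrak c}(\zeta)=\sum_{j:\ \mathfrak c\subset\operatorname{cone}(B_j)}\frac{\lambda_j}{|\det B_j|}\prod_{\beta\in B_j}\frac{\zeta_\beta^{\,m_{j\beta}-1}}{(m_{j\beta}-1)!}. \tag{4}$$
*If $d_L\le2$, then $T_{L,\mathfrak c}(\zeta)\neq0$ whenever $\operatorname{Re}\zeta\in\mathfrak c$.*

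*Proof.* Order $A_L$. If the roots in a denominator are dependent, choose a minimal dependent subset and write its largest element as $\alpha=\sum c_i\alpha_i$ in terms of the others. Multiply by $1=\sum c_i(\alpha_i,v)/(\alpha,v)$. Each new denominator has the same degree and span, and one unit of exponent has moved to a larger root. The process therefore terminates in (3).

Inverting the Laplace transform (2) term by term gives (4). The polynomial is non-zero because every non-empty open subset of the cone has positive image measure.

Let $d_L\le2$. If $A_L$ is independent, then $T_{L,\mathfrak c}$ is a monomial in coordinates with positive real part. Otherwise $A_L=\{\beta_1,\beta_2,\beta_1+\beta_2\}$, with orders $o_1,o_2,o_3\in\{1,2\}$. On the chamber $0<a_1<a_2$, the density at $a_1\beta_1+a_2\beta_2$ is proportional to
$$\int_0^{a_1}s^{o_3-1}(a_1-s)^{o_1-1}(a_2-s)^{o_2-1}ds\ \propto\ a_1^{o_1+o_3-1}\Big(a_2-\frac{o_3}{o_1+o_3}a_1\Big)^{o_2-1}.$$
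Both linear factors are positive on the chamber, so they have positive real part at $\zeta$. The other chamber is symmetric. ∎

## 4. Asymptotics of regularised characters

For a flat $L$ write
$$\Pi(\xi)=U_L(\xi)\prod_{\alpha\in A_L}(\alpha,\xi-z_L)^{o_\alpha}.$$
If $L$ is dominant and simple, Lemma 2(3) shows that $U_L(z_L)\ne0$ and that $a_L$ lies in a chamber $\mathfrak c$. We then put
$$\kappa_L=D_L-\frac{d_L}2,\qquad c_L=(-2\pi i)^{D_L}\,\frac{T_{L,\mathfrak c}(\zeta_L)}{U_L(z_L)} .$$

**Theorem 4.** *Suppose that all dominant flats at $z$ are simple. For every $g\in\mathcal V$, as $t\to0^+$,*
$$\Theta_g(t)=\sum_{L\text{ dominant}}t^{-\kappa_L}e^{\pi\zeta_L^2/t}\big(c_L\,g(z_L)+O(t)\big).$$

*Proof.* Call a term *negligible* if it is $O(e^{\pi M'/t})$ for some $M'<M$. Since $|e^{\pi\zeta_L^2/t}|=e^{\pi M/t}$, such terms are absorbed in the error.

*Step 1: contours.* Let $\mathcal H$ be a set of polar hyperplanes. An *$\mathcal H$-section* is a smooth map $s$ from an open subset of $E$ to $E$, such that $(\alpha,s(u))>0$ whenever $u\in H_{\alpha,m}\in\mathcal H$. Its graph $\{u+is(u)\}$ avoids $\mathcal H$. We call $s$ *low* at $u$ if $h(u+is(u))<M$.

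Both conditions are convex in $s(u)$, and this has two consequences. First, sections can be glued by partitions of unity, and the result is low wherever the pieces used are low. Second, by the linear homotopy and Stokes' theorem, two $\mathcal H$-sections that agree outside a compact set give the same integral of any meromorphic $n$-form with poles in $\mathcal H$. Note also that the integral over a compact set on which a section is low is negligible.

The points $x_L$, for dominant $L$, are distinct by Lemma 2(2). Choose small balls $O_L$ around them with disjoint closures, meeting only polar hyperplanes through their centres.

For each dominant $L$, identity (3) gives
$$\frac g\Pi=\sum_j\lambda_jf_{L,j},\qquad f_{L,j}(\xi)=\phi_L(\xi)\prod_{\beta\in B_j}(\beta,\xi-z_L)^{-m_{j\beta}},\qquad \phi_L=g/U_L .$$
Here $\phi_L$ is holomorphic near $z_L$. The poles of $f_{L,j}$ lie in the set $\mathcal H_{L,j}$ obtained by deleting from the polar arrangement those hyperplanes that contain $L$ and whose root is not in $B_j$.

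*Step 2: the local integrals.* Fix $L$ and $j$, and drop these indices where no confusion is possible. We construct a compact neighbourhood $X\subset O_L$ of $x_L$ and an $\mathcal H_{L,j}$-section $s$, defined near $X$ and low outside the interior of $X$. We then evaluate
$$Y=t^{-n/2}\int_{\{u+is(u):\,u\in X\}}f_{L,j}(\xi)\,e^{-\pi(\xi-z)^2/t}d\xi .$$
All values of $s$ will be close to $y_L$. By Lemma 2(3), the section condition therefore needs checking only for $\beta\in B$.

Write $\zeta_L=\sum_\beta\zeta_\beta\beta$ with $\zeta_\beta=a_\beta+ib_\beta$. Since $a_L$ is regular, either some $a_\beta$ is negative or all are positive.

Suppose some $a_\beta<0$. Choose $v_0\in V_L$ with $(\beta,v_0)>0$ for all $\beta\in B$ and $(a_L,v_0)<0$. For small $\varepsilon>0$ the constant section $y_L+\varepsilon v_0$ is low near $x_L$, because $|a_L+\varepsilon v_0|<|a_L|$. Taking $X$ small, we find that $Y$ is negligible.

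Now suppose all $a_\beta>0$. Write $\xi=z_L+\xi'+\xi''$, with $\xi'\in V_L^\perp$ real and $\xi''\in(V_L)_{\mathbb C}$. Use the coordinates $w_\beta=(\beta,\xi'')$. Then $d\xi=d\xi'\,dw/|\det B|$, and
$$-(\xi-z)^2=\zeta_L^2-2i\sum_\beta\zeta_\beta w_\beta-\xi''^2-\xi'^2 . \tag{5}$$
In particular,
$$h(\xi)\le M+2\sum_\beta\operatorname{Im}(\zeta_\beta w_\beta)+|\xi''^2|-|\xi'|^2. \tag{6}$$

For small $r>0$ choose a smooth function $\psi:\mathbb R\to[-r,\frac r{2n}]$ with $\psi(0)>0$, equal to $-r$ outside $[-\frac r2,\frac r2]$. Let $w_\beta$ run over the curve
$$\operatorname{Im}(\zeta_\beta w_\beta)=\psi(\operatorname{Re}w_\beta),\qquad|\operatorname{Re}w_\beta|<2r .$$
As $a_\beta>0$, this curve is a graph over the real axis and passes above $0$. Together with $|\xi'|<2R$, these curves define a section $s$. Let $X$ be given by $|\xi'|\le R$ and $|\operatorname{Re}w_\beta|\le r$.

The curves lie in discs about $0$ of radius $O(r)$. On the product of these discs $|\xi''^2|\le Kr^2$, with $K$ independent of $r$. Choose $R$ small, and then $r$ so small that $Kr<1$ and $2r<R^2$. We may assume that $\phi$ is holomorphic on the whole region considered.

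By (6), a point of this region with all $\operatorname{Im}(\zeta_\beta w_\beta)\le\frac r{2n}$ has height below $M$ if
$$\operatorname{Im}(\zeta_\beta w_\beta)=-r\ \text{ for some }\beta,\qquad\text{or}\qquad|\xi'|\ge R. \tag{7}$$
Indeed, the height is at most $M-r+Kr^2$ in the first case and at most $M+r+Kr^2-R^2$ in the second. Thus $s$ is low outside the interior of $X$.

By Cauchy's theorem we may replace the $\beta$-th curve by the segment $\operatorname{Im}(\zeta_\beta w_\beta)=-r$ with the same endpoints, together with a small clockwise circle around $0$. We take the circle so small that $|\zeta_\beta w_\beta|\le\frac r{2n}$ on it. Expand the product of these chains. Every term containing a segment is negligible by (7).

The remaining term is a residue. By (5) it equals
$$\frac{(-2\pi i)^{d}\,t^{-n/2}e^{\pi\zeta_L^2/t}}{|\det B|}\int_{|\xi'|\le R}e^{-\pi\xi'^2/t}\ \Big[\prod_\beta w_\beta^{m_\beta-1}\Big]\Big(\phi(\xi)\,e^{-\frac\pi t\left(2i\sum\zeta_\beta w_\beta+\xi''^2\right)}\Big)\,d\xi',$$
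where the square brackets denote a Taylor coefficient in $w$. This coefficient is a polynomial in $1/t$ of degree at most $D-d$. As $\xi''^2$ is quadratic in $w$, only the linear part of the exponent contributes to $t^{-(D-d)}$, whose coefficient is
$$\phi(z_L+\xi')\prod_\beta\frac{(-2\pi i\zeta_\beta)^{m_\beta-1}}{(m_\beta-1)!}.$$
Laplace's method in the $n-d$ variables $\xi'$ now gives
$$Y=t^{-\kappa_L}e^{\pi\zeta_L^2/t}\bigg(\frac{(-2\pi i)^{D}\phi(z_L)}{|\det B|}\prod_\beta\frac{\zeta_\beta^{m_\beta-1}}{(m_\beta-1)!}+O(t)\bigg). \tag{8}$$

*Step 3: gluing.* For each dominant $L$, choose an open ball $O'_L$ around $x_L$ lying in the interior of all the finitely many sets $X_{L,j}$.

By Lemma 2(1) and local finiteness of the arrangement, every point other than the $x_L$ has a neighbourhood carrying a low constant section for the full polar arrangement. The constant $\rho$ is a section everywhere, and it is low outside a large ball. We use $\rho$ there and on the balls $O'_L$. A partition of unity yields a section $s_0$ on $E$ that equals $\rho$ outside a compact set and is low outside $\bigcup O'_L$.

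By Step 1, we may integrate (1) over the graph of $s_0$. The part over $E\setminus\bigcup O_L$ is negligible. On a compact set this follows from lowness. At infinity it follows from the Gaussian decay and the bound $g/\Pi=O(e^{c|\xi|})$ on $E+i\rho$.

Over $O_L$, split the integrand as $\sum_j\lambda_jf_{L,j}$. For the $j$-th term take a cut-off function $\theta$ that equals $1$ on $X_{L,j}$ and is compactly supported in the part of $O_L$ where $s_{L,j}$ is defined. Replace $s_0$ by
$$\theta s_{L,j}+(1-\theta)s_0 .$$
This is an $\mathcal H_{L,j}$-section agreeing with $s_0$ near $\partial O_L$, so the integral is unchanged. It equals $s_{L,j}$ on $X_{L,j}$ and is low on $\overline{O_L}\setminus\operatorname{int}X_{L,j}$. The $j$-th integral is therefore $Y_{L,j}$ plus a negligible term.

Finally, sum (8) with coefficients $\lambda_j$ over those $j$ with $a_L\in\operatorname{cone}(B_j)$. By (4), the leading coefficient is $c_Lg(z_L)$. ∎

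The next statement covers the closed chamber, where the hypothesis of Theorem 4 can fail. It includes all purely imaginary $\epsilon$.

**Proposition 5.** *Let $y\in\overline C$, and let $L$ be the smallest flat containing $z$. There is a constant $c\ne0$ such that $t^{D_L/2}\Theta_g(t)\to c\,g(z)$ for all $g\in\mathcal V$.*

*Proof.* Take $v=y+\sqrt t\rho$ in (1) and substitute $\xi=z+\sqrt t\,\upsilon$. This gives
$$\Theta_g(t)=\int_{E+i\rho}(g/\Pi)(z+\sqrt t\,\upsilon)\,e^{-\pi\upsilon^2}d\upsilon .$$
On the contour $|\sin\pi(\alpha,\xi)|\geq\pi\sqrt t$, so $g/\Pi=O(t^{-|\Phi^+|}e^{c'|\upsilon|})$ for $t\le1$. Hence, for any fixed $r>0$, the range $|\upsilon|>r/\sqrt t$ contributes an exponentially small amount.

For small $r$, dominated convergence applies to the remaining range, because $U_L(z)\neq0$ and $|(\alpha,\upsilon)|\ge1$. Using (2), we obtain
$$t^{D_L/2}\Theta_g(t)\to\frac{g(z)}{U_L(z)}\int_{E+i\rho}\frac{e^{-\pi\upsilon^2}\,d\upsilon}{\prod_{\alpha\in A_L}(\alpha,\upsilon)^{o_\alpha}}=\frac{(-2\pi i)^{D_L}g(z)}{U_L(z)}\int_{V_L}T_L(a)e^{-\pi a^2}da .$$
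The last integral is positive. ∎

## 5. Quantum dimensions

The *phase* $\mathcal P_L$ of a flat $L$ is the set of $z$ at which $L$ is the only dominant flat. Let $\mathcal P_L^\circ\subset\mathcal P_L$ be the subset on which $c_L\neq0$.

**Theorem 6.**

1. *Every phase $\mathcal P_L$ is non-empty and open. The subset $\mathcal P_L^\circ$ is open and dense in it, and equals it if $d_L\le2$. The complement of $\bigcup_L\mathcal P^\circ_L$ is locally contained in finitely many proper real algebraic sets, and so has measure zero.*

2. *For $z\in\mathcal P_L^\circ$ all quantum dimensions exist, and $\operatorname{qdim}^\epsilon[g]=g(z_L)$. In particular, $\operatorname{qdim}^\epsilon$ is a ring homomorphism on $\mathcal V$, and*
$$\operatorname{qdim}^\epsilon[I_{\lambda,\mu;\gamma}]=e((\gamma,z_L))\,\chi_\lambda(z_L/p_+)\,\chi_\mu(z_L/p_-).$$
*The standard classes have quantum dimension zero unless $L=E_{\mathbb C}$. For every $z$ with $y\in\overline C$ we have $\operatorname{qdim}^\epsilon[g]=g(z)$.*

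3. *The homomorphism from $\mathcal V$ to functions on $\mathcal P_L^\circ$ has kernel $\{g:g|_L=0\}$. It is injective exactly when $L=E_{\mathbb C}$. The complex span of the image of $\mathcal A$ has Krull dimension $\dim L$.*

*Proof.* (1) Choose a real point $x\in L$ lying only on those polar hyperplanes that contain $L$. Choose $y$ so that $-y$ is a regular point of $\operatorname{cone}(A_L)$. Then $L$ is visible and $h_L=|y|^2$.

Every flat $L'$ has $h_{L'}\le|y|^2$, with equality only if $x\in L'$ and $a_{L'}=-y$. In that case $L'\supset L$. If $L'$ is also visible, regularity of $-y$ forces $L'=L$. So $x+iy\in\mathcal P_L$.

At any point of $\mathcal P_L$, the vector $a_L$ lies in an open chamber by Lemma 2(3). Hence $L$ stays visible nearby, with the same chamber. Each of the finitely many competing flats is either invisible or strictly lower, and both conditions are open. So $\mathcal P_L$ is open.

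The function $z\mapsto T_{L,\mathfrak c}(\zeta_L)$ is a non-zero polynomial. Together with Lemma 3, this gives the claims about $\mathcal P_L^\circ$.

A point outside every $\mathcal P_L^\circ$ satisfies either $T_{L,\mathfrak c}(\zeta_L)=0$, or $h_L=h_{L'}$ for two distinct flats. The latter equation is non-trivial, since at $y=0$ it says that $x$ is equidistant from $L$ and $L'$. Only finitely many flats can be dominant on a bounded set.

(2) Theorem 4 gives $\Theta_g/\Theta_1=g(z_L)+O(t)$. The function $\Pi$ vanishes on every proper flat. The last assertion follows from Proposition 5.

(3) Projection maps $\mathcal P_L^\circ$ onto a non-empty open subset of $L$, and $g$ is entire. This identifies the kernel. It contains $F_0=\Pi$ when $L$ is proper, and it is zero otherwise.

Finally, $\mathbb Z[P]\subset\mathcal A\subset\mathbb Z[\frac1NP]$, so $\mathcal A$ is integral over $\mathbb Z[P]$. Since $L$ is parallel to a rational subspace, the restriction of $\mathbb C[P]$ to $L$ is a Laurent polynomial ring in $\dim L$ variables. ∎

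In rank one, Theorem 4 also describes the wall itself. Regard $g$ as a function of $w=(\alpha,z)$, and let $\Delta$ be the distance from $\operatorname{Re}w$ to the set of poles $\mathbb Z\setminus N\mathbb Z$. The wall of [CMW] is $\operatorname{Im}w=-\Delta$.

**Corollary 7.** *Let $\mathfrak g=\mathfrak{sl}_2$. If $\operatorname{Im}w\ge0$ or $\operatorname{Im}w>-\Delta$, then $\operatorname{qdim}^\epsilon[g]=g(w)$. Otherwise, consider the poles nearest to $\operatorname{Re}w$.*

1. *If exactly one of them, $m$, has maximal order, then $\operatorname{qdim}^\epsilon[g]=g(m)$.*
2. *If there are two, $m_1$ and $m_2$, of equal order, then the limit fails to exist whenever $g(m_1)\ne g(m_2)$.*

*Proof.* Proposition 5 treats $\operatorname{Im}w\ge0$. For $\operatorname{Im}w<0$ every pole $m$ is visible, with height $\frac12\big((\operatorname{Im}w)^2-(\operatorname{Re}w-m)^2\big)$ and $\kappa=o(m)-\frac12$. The whole line has height $0$ and $\kappa=0$. All dominant flats are simple, and all $c_L$ are non-zero. Theorem 4 gives the first assertion and (1).

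In case (2), the ratio of characters is
$$\frac{c_1g(m_1)+c_2g(m_2)e^{i\vartheta/t}+o(1)}{c_1+c_2e^{i\vartheta/t}+o(1)}$$
with $\vartheta$ real and non-zero. This has more than one limit point. ∎

**Remark 8.** Even when $g(m_1)=g(m_2)$, the limit need not exist. Let $\epsilon$ be real with $\operatorname{Im}w<-1$. The poles $\pm1$ are dominant, and $\Theta_1$ is real. By Theorem 4, $\Theta_1$ changes sign infinitely often as $t\to0^+$. On the other hand, $\Theta_{F_\nu}$ never vanishes, so $\Theta_{F_\nu}/\Theta_1$ is unbounded. This half-line must therefore be excluded from the vanishing statement for standard modules in [CMW, Section 6].

## 6. Fusion rings and fusion varieties

By Theorem 6(3), each phase selects a subvariety of the fusion variety $\operatorname{Spec}(\mathcal A\otimes\mathbb C)$, and every dimension from $0$ to $n$ occurs. We now examine the integral points.

Every $k\in P\setminus NP$ is a flat. To see this, consider the span of the roots $\alpha$ with $(\alpha,k)\notin N\mathbb Z$. It is non-zero and is stable under reflection in these roots. It is also stable under reflection in the other roots, because such reflections preserve $(\alpha,k)$ modulo $N$. So the span is $E$.

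For $K\subset P\setminus NP$, let $\mathcal R(K)$ be the ring of quantum dimensions on the union of the sets $\mathcal P^\circ_{\{k\}}$, $k\in K$. By Theorem 6, it is the restriction of $\mathcal A$ to $K$.

Call $k\in P$ *$p$-regular* if $(\alpha,k)\notin p\mathbb Z$ for all roots $\alpha$. Let $P_+^\ell$ be the set of dominant weights of level at most $\ell$. The group $W\ltimes pQ$ has fundamental domain $P_+^p$ on $P$, and fundamental domain $\Sigma_p=\rho+P_+^{p-h^\vee}$ on the $p$-regular weights. We use two published results.

* **(WZW)** The fusion ring of $\hat{\mathfrak g}$ at level $p-h^\vee\geq0$ is the ring of functions on $\Sigma_p$ with integral basis $\sigma\mapsto\chi_\lambda(\sigma/p)$, for $\lambda\in P_+^{p-h^\vee}$ [Be].

* **(W)** For $p_\pm\ge h^\vee$, the simple principal $W$-algebra at level $p_+/p_--h^\vee$ is rational [A]. Its simple modules are labelled, with repetitions, by $\Sigma_{p_+}\times\Sigma_{p_-}$, and the vacuum is $(\rho,\rho)$. The $S$-matrix entry between $(\lambda+\rho,\mu+\rho)$ and $(\sigma,\sigma')$ is a fixed constant times
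$$e\big((\lambda+\rho,\sigma')+(\mu+\rho,\sigma)\big)\,J_{\lambda+\rho}\Big(-\frac{p_-\sigma}{p_+}\Big)J_{\mu+\rho}\Big(-\frac{p_+\sigma'}{p_-}\Big)$$
[FKW, AvE]. By the Verlinde formula [H], the map $[X]\mapsto S_{X,\cdot}/S_{\mathrm{vac},\cdot}$ is an injective homomorphism of the fusion ring.

**Theorem 9.**

1. *Let $p_\pm\geq h^\vee$, and let $K$ consist of the weights that are both $p_+$-regular and $p_-$-regular. Then $\mathcal R(K)$ is isomorphic over $\mathbb Z$ to the fusion ring of the $(p_+,p_-)$ minimal model of the principal $W$-algebra of $\mathfrak g$.*

2. *Let $p_+\ge h^\vee$, and let $K$ consist of the weights $p_-\sigma$ with $\sigma$ $p_+$-regular. Then $\mathcal R(K)$ is a subring of finite index in the fusion ring of $\hat{\mathfrak g}$ at level $p_+-h^\vee$. It is the whole ring if $p_-=1$. The same holds with $p_+$ and $p_-$ exchanged.*

3. *Let $(p_+,p_-)=(p,1)$. Then $\mathcal R(P\setminus pP)$ has rank $|P_+^p|-|P/Q|$. For $n\geq2$ this is strictly larger than $|P_+^{p-h^\vee}|$.*

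*Proof.* We begin with two observations about $p$-regular $k$. First, $J_\lambda(k/p)$ is alternating in $\lambda$ under $W\ltimes pQ$. So each function $k\mapsto\chi_\lambda(k/p)$ is either zero or equal to $\pm\chi_{\lambda'}(k/p)$ for some $\lambda'\in P_+^{p-h^\vee}$. Second, $w\gamma-\gamma\in Q$ for $\gamma\in P$ and $w\in W$, which gives
$$e((\gamma,k))=\chi_{p\gamma}(k/p). \tag{9}$$

(1) By these observations, $\mathcal R(K)$ is spanned over $\mathbb Z$ by the $I_{\lambda,\mu;0}$ with $\lambda\in P_+^{p_+-h^\vee}$ and $\mu\in P_+^{p_--h^\vee}$.

By coprimality, every weight can be written as $k=p_-\sigma-p_+\sigma'$ with $\sigma,\sigma'\in P$. It lies in $K$ exactly when $\sigma$ is $p_+$-regular and $\sigma'$ is $p_-$-regular. Let $\lambda^*$ be the highest weight of the dual representation. Then
$$I_{\lambda^*,\mu;0}(k)=e\big((\lambda,\sigma')+(\mu,\sigma)\big)\,\chi_\lambda\Big(-\frac{p_-\sigma}{p_+}\Big)\chi_\mu\Big(-\frac{p_+\sigma'}{p_-}\Big).$$
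The right side is invariant under $W\ltimes p_+Q$ acting on $\sigma$, and under $W\ltimes p_-Q$ acting on $\sigma'$. So we may restrict to $\Sigma_{p_+}\times\Sigma_{p_-}$. There it is precisely the ratio $S_{X,\cdot}/S_{\mathrm{vac},\cdot}$ of (W), for $X=(\lambda+\rho,\mu+\rho)$. This proves (1).

(2) By (9),
$$I_{\lambda,\mu;\gamma}(p_-\sigma)=\chi_\lambda(p_-\xi)\,\chi_\mu(p_+\xi)\,\chi_{N\gamma}(\xi)\qquad\text{at }\xi=\sigma/p_+ .$$
The right side is an integer combination of characters in $\xi$. So $\mathcal R(K)$ lies in the ring (WZW), with equality if $p_-=1$.

To prove that the index is finite, it suffices to show that $\mathcal R(K)$ separates the points of $\Sigma_{p_+}$. Suppose $\sigma_1$ and $\sigma_2$ are not separated. Characters separate the points of $E/(W\ltimes Q)$, so $p_-(\sigma_1-w\sigma_2)/p_+\in Q$ for some $w\in W$. The values $\chi_\mu(\sigma_i)=\chi_\mu(0)e((\mu,\sigma_i))$ also agree, so $\sigma_1-w\sigma_2\in Q$. Coprimality now gives $\sigma_1-w\sigma_2\in p_+Q$, and hence $\sigma_1=\sigma_2$.

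(3) The restrictions of $\mathcal A$ to $P$ are invariant under $W\ltimes pQ$, and the functions $\chi_\lambda(k/p)$ separate the orbits. They are integer combinations of finitely many characters of the group $P$. By (9) and the linear independence of those characters, or directly from the next sentence, the rank over $\mathbb Z$ equals the dimension of the complex span. Namely, an integer $m$ prime to $p|P/Q|$ acts on the values, as a Galois automorphism, by $g(k)\mapsto g(mk)$. So $\mathcal R(P\setminus pP)\otimes\mathbb Q$ lies in the space of Galois-equivariant functions on the orbits, whose rational dimension is the number of orbits. The rank is therefore at most that number, and separation shows that it is at least that number.

There are $|P_+^p|$ orbits on $P$, of which $|P/Q|$ lie in $pP$. For $n\ge2$, a fundamental weight is neither $p$-regular nor in $pP$, which gives the strict inequality. ∎

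**Remark 10.** For $\mathfrak{sl}_2$, Theorem 6(3) and Theorem 9(1),(2) give the four parts of the main theorem of [CMW]. The finite index in (2) cannot be removed. For $(p_+,p_-)=(3,2)$, the generators $I_{\omega,0;0}$, $I_{0,\omega;0}$ and $I_{0,0;\omega}$ restrict to $-1$, $-2X$ and $1$, where $X^2=1$ generates the level one fusion ring. The image $\mathbb Z+2\mathbb ZX$ has index two. So the identifications with $A_1^{(1)}$ fusion rings in [CMW] should in general be read after extension of scalars.

**Remark 11.** Take $\mathfrak{sl}_3$ and $(p_+,p_-)=(p,1)$. The quantum dimension is evaluation at the highest of the following candidates, whenever that candidate is unique.

| Candidate | Condition | Height |
|---|---|---|
| $z$ | none | $0$ |
| $z-\frac12((\alpha,z)-m)\alpha$, with $p\nmid m$ | $(\alpha,y)\le0$ | $\frac12\big((\alpha,y)^2-((\alpha,x)-m)^2\big)$ |
| $k\in P\setminus pP$ | $-y\in\operatorname{cone}\{\alpha\in\Phi^+:p\nmid(\alpha,k)\}$ | $y^2-(x-k)^2$ |

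The second row gives phases that are continuous in one direction and discrete in the other. The third row contains the WZW phases, and also $3(p-1)$ further homomorphisms coming from weights that are not $p$-regular. These are present even for $p=2$, where there is no WZW model.

Discrete phases need not lie over the weight lattice. In type $D_4$, with central node $2$ and $N\ge3$, the point $\omega_1+\omega_3+\omega_4-\frac12\omega_2$ is a flat. It is cut out by $\alpha_1,\alpha_3,\alpha_4$ and the highest root. On its phase, the class $I_{0,0;\alpha_2}$ has quantum dimension $-1$.
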